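\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\title{The density of states of the Basilica group via Boole's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bedford, Dang, Grigorchuk and Lyubich showed that the density of states of the Basilica group is an atomic measure whose support is a Cantor set of positive length, and that a Markov measure governs its asymptotic expansion. We give a short self-contained proof in one variable. The pivots of the Schur renormalization are rational functions preserving the upper half-plane. The interlacing of their zeros and poles gives the atoms and the coding, and Boole's identity gives the positive length.
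\end{abstract}

\tableofcontents

\bigskip
\centerline{\bf Introduction}
\bigskip

The Basilica group is the iterated monodromy group of $z^2-1$. Its two generators act on the $n$-th level of the binary tree by permutation matrices $a_n,b_n$ of size $2^n$, which are recalled in the appendix. For a real weight $h$, consider
\[
P_n(x,h)=\det\big(x-(a_n+a_n^{-1})-h(b_n+b_n^{-1})\big),
\qquad
\omega_{h,n}=\frac1{2^n}\sum_{P_n(\lambda,h)=0}[\lambda],
\]
where $[\lambda]$ is the Dirac mass and the roots are counted with multiplicity. The \emph{density of states} $\omega_h$ is the weak limit of $\omega_{h,n}$. Grigorchuk and \.Zuk \cite{GZ} found the relation
\begin{equation}\label{eq_GZ}
P_{n+1}(x,y)=y^{2^{n+1}}P_n(F(x,y)),\qquad
F(x,y)=\Big(-2+\frac{x(x-2)}{y^2},\ \frac{x-2}{y^2}\Big).
\end{equation}
Bedford, Dang, Grigorchuk and Lyubich \cite{BDGL} described $\omega_h$ through a study of the real and complex dynamics of $F$. Our purpose is to obtain their main theorem by elementary means.

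For $h\neq0$, let $Z_k$ be the set of $x\in\R$ such that the $F$-orbit of $(x,h)$ first meets the line $\{x=2\}$ at time $k$, and let $\nu_{h,k}=\sum_{p\in Z_k}[p]$. We shall see that $\nu_{h,k}$ has a limit as $h\to0$, which we call $\nu_{0,k}$. Set
\[
A=\{0,1,2\},\qquad M=(M_{ij})_{i,j\in A}=\begin{pmatrix}1&1&0\\1&0&1\\0&1&0\end{pmatrix}.
\]
The characteristic polynomial of $M$ is $t^3-t^2-2t+1$. Its roots are $\delta\approx1.802$, a root near $0.445$, and $-\rho\approx-1.247$.

\bigskip
\noindent$\bullet$ \textbf{Main Theorem.} Let $h\in\R$.
\begin{enumerate}
\item[(i)] The measure $\omega_h$ exists and is atomic: $\omega_h=\frac1{12}\sum_{k\geq0}2^{-k}\nu_{h,k}$.
\item[(ii)] If $h\neq0$, the support of $\omega_h$ is a Cantor set, and each of its non-empty relatively open subsets has positive Lebesgue measure. The support of $\omega_0$ is $[-2,2]$.
\item[(iii)] There are a non-zero Markov measure $\mu$ on $A^\N$ associated with $M$, independent of $h$, and Borel maps $\varphi_h\colon A^\N\to\R$ with $|\varphi_h-\varphi_{h'}|\leq2|h-h'|$, such that for all $\psi\in C^1_c(\R)$,
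\begin{equation}\label{eq_main}
\langle\omega_h,\psi\rangle=\frac1{12}\sum_{k<n}\frac{\langle\nu_{h,k},\psi\rangle}{2^k}
+\frac{\delta^n}{2^n}\langle\varphi_{h*}\mu,\psi\rangle
+O\Big(\frac{\rho^n}{2^n}\|\psi'\|_{L^1}\Big).
\end{equation}
The implied constant is absolute. For continuous $\psi$, the remainder is $o(\delta^n/2^n)$.
\item[(iv)] For all $\psi\in C^1_c(\R)$, one has $|\langle\omega_{h,n}-\omega_h,\psi\rangle|\leq2^{-n}\|\psi'\|_{L^1}$.
\end{enumerate}

\bigskip
This statement departs from the wording in the introduction of \cite{BDGL} at two points, and both changes are forced. First, the Cantor property fails at $h=0$, by (ii). Second, the expansion is displayed there as
\[
\langle\omega_{h,n},\psi\rangle=\langle\omega_h,\psi\rangle+(\delta/2)^n\langle\varphi_{h*}\mu,\psi\rangle+o\big((\delta/2)^n\big).
\]
Since $\omega_{h,n}$ and $\omega_h$ are probability measures on one compact interval, taking $\psi=1$ on that interval forces $\mu=0$. By (iv), the display is indeed true with a zero middle term, and only then. The expansion given in the body of \cite{BDGL}, in \S9.4, concerns the partial sums of the series (i). It is \eqref{eq_main} with remainder $o(\delta^n/2^n)$, up to the normalization of $\mu$. Thus (iii) recovers that result, with an exponentially smaller remainder for $C^1$ test functions and with Lipschitz dependence on $h$. Proposition~\ref{prop_split} gives a version with $\omega_{h,n}$ on the left-hand side and a non-zero middle term.

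The proof in \cite{BDGL} goes through an algebraically stable model of $F$, invariant currents, a real cone field, distortion estimates, a lamination obtained from the Kobayashi metric, and a theorem on decay of correlations. We use none of these, and we do not reprove the two-dimensional results of that paper. We fix $h$ and regard the successive pivots $d_n$ of the Schur complement as functions of $x$. One inequality shows that $d_n$ preserves the upper half-plane, and one local computation locates its poles. As a result, the signs of the $d_n(x)$ are the binary digits of $\omega_h((x,\infty))$, and the same digits read in base $\delta$ give $\varphi_{h*}\mu$. Moreover, $d_n$ preserves Lebesgue measure, by an identity of Boole \cite{Bo} (see also \cite{Lo}). This replaces the distortion estimates.

Several ingredients have earlier sources. The Schur recursion is from \cite{GZ}. For $h=1$, Brzoska, George, Jarvis, Rogers and Teplyaev \cite{BGJRT} proved the Cantor property and placed the eigenvalues at the ends of gaps. They also used a rational function with zeros at new eigenvalues and poles at older ones, and the role of parity in our Corollary~\ref{cor_poles} appears in their study of eigenfunctions. The series of atoms for $h=1$ and its rate of convergence are studied in \cite{BGJRT,ADMRT}. General criteria for atomicity are given in \cite{Sa,DGL}, and uniform convergence of distribution functions, without the rate in (iv), is known for large classes of graphs \cite{El}. It is classical that Schur complements preserve positivity of the imaginary part; Sabot \cite{Sa} uses this for self-similar lattices. Finally, we take from \cite{BDGL} the idea of finding a set of positive length next to an atom, among the orbits attracted to the Chebyshev interval $[-2,2]\times\{0\}$.

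\bigskip
\noindent\textbf{Structure of the paper}: The recursion is set up in \S\ref{sec_not}, and its two basic properties are proved in \S\ref{sec_gen}. We obtain the Cantor set and its positive length in \S\ref{sec_cantor}, and the coding in \S\ref{sec_coding}. The Main Theorem is deduced in \S\ref{sec_dos}. The appendix contains the Schur complement computation.

\section{Notations}\label{sec_not}

Unless stated otherwise, $h$ is a fixed non-zero real number. We define real rational functions of $x$ by $\alpha_{-1}=h$, $\alpha_0=1$, $g_0=x$ and
\begin{equation}\label{eq_rec}
d_n=g_n-2\alpha_n,\qquad \alpha_{n+1}=\frac{\alpha_{n-1}^2}{d_n},\qquad g_{n+1}=g_n-2\alpha_{n+1}\qquad(n\geq0).
\end{equation}
By induction, $d_n\sim g_n\sim x$ and $\alpha_{n+1}\sim\alpha_{n-1}^2/x$ at infinity, so no $d_n$ vanishes identically. The recursion is a homogeneous form of $F$: one has $F^n(x,h)=(g_n/\alpha_n,\ \alpha_{n-1}/\alpha_n)$.

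\begin{enumerate}
\item[$\bullet$] $D_n=g_n^2-4\alpha_n^2$ and $e_n=g_n-2\alpha_n-2\alpha_{n-1}$.
\item[$\bullet$] $Z_k$ is the set of $p\in\R$ such that $k$ is the least index with $d_k(p)=0$. This agrees with the introduction. Outside $Z_0\cup\dots\cup Z_{k-1}$, for $j\leq k$, the values $g_j,d_j$ are finite and $\alpha_j$ is finite and non-zero.
\item[$\bullet$] $Z=\bigcup_kZ_k$, and $\Sigma=\Sigma_h$ is its closure.
\item[$\bullet$] For $x\in\R\setminus Z$, we put $s_k(x)=\one_{\{d_k(x)<0\}}$ and $N_k(x)=\#\big(Z_k\cap(x,\infty)\big)$.
\item[$\bullet$] $R=\{1\}\cup\{2,4,6,\dots\}$.
\end{enumerate}

The following identities are immediate from \eqref{eq_rec}:
\begin{equation}\label{eq_id}
d_{n+1}=g_n-4\alpha_{n+1},\qquad D_{n+1}=g_nd_{n+1},\qquad
D_{n+2}=\frac{g_{n+1}}{d_{n+1}}\big(g_{n+1}d_{n+1}-4\alpha_n^2\big).
\end{equation}
The link with the spectrum is the factorization proved in the appendix:
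\begin{equation}\label{eq_factor}
P_n(x,h)=e_n\prod_{k<n}d_k^{\,2^{n-1-k}}.
\end{equation}

\section{General properties of the recursion}\label{sec_gen}

\subsection{Boole functions}

A \emph{Boole function} is a function $f(x)=x+c_0-\sum_{j=1}^m c_j/(x-q_j)$, where $m\geq0$, the number $c_0$ and the distinct poles $q_j$ are real, and $c_1,\dots,c_m>0$.

\begin{lem}\label{lem_boole}
A Boole function $f$ has the following properties.
\begin{enumerate}
\item[(i)] On each component of $\R\setminus\{q_1,\dots,q_m\}$, it increases from $-\infty$ to $+\infty$ with $f'\geq1$. All its zeros are real and simple.
\item[(ii)] If $x\in\R$ is not a pole, the number of zeros minus the number of poles in $(x,\infty)$ is $\one_{\{f(x)<0\}}$.
\item[(iii)] (Boole's identity) For every $\eta>0$, one has $\Leb\{x\in\R:|f(x)|\leq\eta\}=2\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
The first sentence of (i) is clear. It accounts for all $m+1$ zeros and implies (ii). For real $u$, the equation $f=u$ has one root in each component, and this root increases with $u$. Clearing denominators shows that the sum of the roots is $u-c_0+\sum q_j$. Comparing $u=\eta$ with $u=-\eta$ gives (iii).
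\end{proof}

In the next lemma we let $h$ be complex, for use in \S\ref{sec_h}.

\begin{lem}\label{lem_half}
Let $(x,h)\in\C^2$ with $\Im x>2|\Im h|$. Then for all $n\geq0$, one has $d_n\neq0$ and
\[
m_n:=\Im g_n-2|\Im\alpha_n|-2|\Im\alpha_{n-1}|>0.
\]
\end{lem}

\begin{proof}
By hypothesis $m_0>0$. Assume $m_n>0$ and write $\beta=\alpha_{n-1}$. Then $\Im d_n>2|\Im\beta|$, so $d_n\neq0$. With $u=2\beta/d_n$, we have $4\alpha_{n+1}=2\beta u=4\beta\Re u-|u|^2d_n$. Hence
\[
4\Im\alpha_{n+1}\leq2|\Im\beta|\,(2|u|-|u|^2)\leq2|\Im\beta|,
\]
and therefore $m_{n+1}=m_n+2|\Im\beta|-4\max(\Im\alpha_{n+1},0)\geq m_n$.
\end{proof}

\begin{cor}\label{cor_boole}
For $n\geq0$, the functions $g_n$, $g_n+2\alpha_n$, $d_n$ and $e_n$ are Boole functions.
\end{cor}

\begin{proof}
Each is a real rational function equal to $x+O(1)$ at infinity. By Lemma~\ref{lem_half}, it maps the upper half-plane into itself. Its poles are thus real, and simple with negative residue, since any other real pole produces values with negative imaginary part in the upper half-plane.
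\end{proof}

\subsection{Behavior at a zero of $d_k$}

Fix $p\in Z_k$. Put $\theta=\alpha_k(p)\neq0$ and $T=\alpha_{k+1}=\alpha_{k-1}^2/d_k$. The function $T$ has a simple pole at $p$.

\begin{lem}\label{lem_local}
Let $n=k+1+2j$ with $j\geq0$. As $x\to p$,
\begin{equation}\label{eq_local}
g_n\sim-2^{1-j}T,\qquad D_n\sim-8\theta T,\qquad \alpha_{n+1}=O\big(|x-p|^{2^j}\big).
\end{equation}
Moreover $d_{k+1}\sim-4T$, $\ d_{n+1}\sim g_{n+1}\sim g_n$, and $d_{n+2}(p)=2^{j+2}\theta$.
\end{lem}

\begin{proof}
Since $g_k(p)=2\theta$, we get $g_{k+1}\sim-2T$, $d_{k+1}\sim-4T$, $D_{k+1}=g_kd_{k+1}\sim-8\theta T$ and $\alpha_{k+2}=\alpha_k^2/d_{k+1}=O(|x-p|)$. This is \eqref{eq_local} for $j=0$.

Assume \eqref{eq_local} for $j$. Then $d_{n+1}\sim g_{n+1}\sim g_n$, and
\[
g_{n+1}d_{n+1}-4\alpha_n^2=D_n-6g_n\alpha_{n+1}+8\alpha_{n+1}^2=D_n+O(1).
\]
By \eqref{eq_id}, $D_{n+2}\sim D_n$ and $d_{n+2}=D_{n+2}/g_{n+1}\to2^{j+2}\theta$. Finally $g_{n+2}=(g_{n+1}+d_{n+2})/2\sim g_n/2$ and $\alpha_{n+3}=\alpha_{n+1}^2/d_{n+2}$, which gives \eqref{eq_local} for $j+1$.
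\end{proof}

So for $m\geq1$, the function $d_{k+m}$ has a pole at $p$ if $m\in R$, and a finite non-zero value otherwise. We record the consequence.

\begin{cor}\label{cor_poles}
The set of zeros of $d_n$ is $Z_n$. Its set of poles is the disjoint union of the sets $Z_{n-m}$ with $m\in R$, $m\leq n$.
\end{cor}

\section{Cantor structure and positive length}\label{sec_cantor}

\subsection{The complement of $\Sigma$}

\begin{lem}\label{lem_escape}
If $|g_n|>2|\alpha_n|+2|\alpha_{n-1}|$ at a real point $x\notin Z_0\cup\dots\cup Z_{n-1}$, then $x\notin Z$. In particular, $\Sigma\subset[-2-2|h|,\,2+2|h|]$.
\end{lem}

\begin{proof}
We have $|d_n|>2|\alpha_{n-1}|$, so $d_n\neq0$ and $2|\alpha_{n+1}|\leq|\alpha_{n-1}|$. Thus
\[
|g_{n+1}|>2|\alpha_n|+2|\alpha_{n-1}|-2|\alpha_{n+1}|\geq2|\alpha_n|+2|\alpha_{n+1}|,
\]
and we conclude by induction. The last assertion is the case $n=0$.
\end{proof}

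\begin{lem}\label{lem_montel}
If $x\in\R\setminus\Sigma$, then $D_n(x)>0$ for all large $n$.
\end{lem}

\begin{proof}
At infinity, $\alpha_1(z)\sim h^2/z$ and $\alpha_2(z)\sim1/z$, while $\alpha_{2j-1}$ and $\alpha_{2j}$ vanish to order $2^j-1$. Hence $g_n(z)=z-K/z+O(z^{-2})$ for $n\geq2$, with $K=2+2h^2$. So the Boole function $g_n$ has $c_0=0$ and $\sum_{j\geq1}c_j=K$, and its poles lie in $\Sigma$. It follows that
\[
|g_n(z)-z|\leq K/\dist(z,\Sigma).
\]
The functions $\alpha_n=(g_{n-1}-g_n)/2$, $n\geq3$, are therefore locally uniformly bounded on the connected open set $\widehat\C\setminus\Sigma$. Any limit of a subsequence vanishes to infinite order at $\infty$. By Montel's theorem, $\alpha_n(x)\to0$.

On the other hand, $d_n$ has no zero or pole within distance $r=\dist(x,\Sigma)$ of $x$, and $d_n'\geq1$, so $|d_n(x)|\geq r$. Hence $D_n=d_n(d_n+4\alpha_n)$ is positive at $x$ for large $n$.
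\end{proof}

\subsection{A trapping estimate}

For $n\geq0$ and $\epsilon>0$, set
\[
G(n,\epsilon)=\{x\in\R\setminus Z:\ D_n(x)<0,\ |\alpha_{n-1}(x)|\leq\epsilon\}.
\]

\begin{prop}\label{prop_trap}
One has $\Leb\big(G(n,\epsilon)\setminus\Sigma\big)\leq24\epsilon$.
\end{prop}

\begin{proof}
Let $X\subset\R$ be the set where one of the three functions $g_n$, $g_n\pm2\alpha_n$ has modulus at most $2\epsilon$. By Boole's identity, $\Leb(X)\leq12\epsilon$. On $G(n,\epsilon)\setminus X$ we have
\[
2\epsilon<|g_n|<2|\alpha_n|-2\epsilon,\qquad |\alpha_{n+1}|=\frac{\alpha_{n-1}^2}{|d_n|}\leq\frac\epsilon2.
\]
Thus $g_{n+1}=g_n-2\alpha_{n+1}$ and $d_{n+1}=g_n-4\alpha_{n+1}$ both have the sign of $g_n$, and both have modulus less than $2|\alpha_n|$. By \eqref{eq_id}, $D_{n+2}<0$. This proves that
\[
G(n,\epsilon)\setminus X\subset G(n+2,\epsilon/2).
\]
We iterate this inclusion. Outside a set of measure at most $12\epsilon(1+\frac12+\frac14+\cdots)=24\epsilon$, the points of $G(n,\epsilon)$ satisfy $D_{n+2j}<0$ for all $j\geq0$. They belong to $\Sigma$ by Lemma~\ref{lem_montel}.
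\end{proof}

\begin{thm}\label{thm_cantor}
The set $\Sigma$ is a Cantor set, and $\Leb(\Sigma\cap I)>0$ for every open interval $I$ meeting $\Sigma$.
\end{thm}

\begin{proof}
The set $\Sigma$ is compact and contains $Z_0=\{2\}$. An open interval $I$ meeting $\Sigma$ contains a point $p$ of some $Z_k$. We apply Lemma~\ref{lem_local} at $p$, and note that $\theta T$ changes sign there.

Consider first the side of $p$ where $\theta T<0$. Near $p$ we have $D_{k+3}>0$, so
\[
|g_{k+3}|-2|\alpha_{k+3}|=\min_\pm|g_{k+3}\pm2\alpha_{k+3}|=\min(|g_{k+2}|,|d_{k+3}|)\longrightarrow4|\theta|
\]
as $x\to p$, whereas $\alpha_{k+2}\to0$. By Lemma~\ref{lem_escape}, an open interval with endpoint $p$ misses $Z$. Hence $I\not\subset\Sigma$, and $\Sigma$ has empty interior.

On the side where $\theta T>0$, let $I_r$ be the open interval of length $r$ with endpoint $p$. There is a constant $C>0$ such that, for small $r$, one has $D_{k+5}<0$ and $|\alpha_{k+4}|\leq Cr^2$ on $I_r$. Thus $I_r\setminus Z\subset G(k+5,Cr^2)$, and Proposition~\ref{prop_trap} gives
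\[
\Leb(\Sigma\cap I_r)\geq r-24Cr^2>0
\]
for small $r$. Hence $\Leb(\Sigma\cap I)>0$. In particular $\Sigma$ has no isolated point.
\end{proof}

\section{Coding and equidistribution}\label{sec_coding}

\subsection{Combinatorial description of $Z$}

A finite or infinite word $w_0w_1\dots$ in $A$ is \emph{admissible} if $M_{w_iw_{i+1}}=1$ for all $i$. Let $W_n$ be the set of admissible words $w_0\dots w_n$ with $w_n=0$. For $w\in W_n$, let $w^-$ be its longest proper prefix ending in $0$, or the empty word $\emptyset$ if there is none.

The letters between $w^-$ and the final $0$ alternate between $1$ and $2$, and a letter $2$ cannot be adjacent to a $0$. So $w$ is determined by $w^-$ and $n$. If $w^-\neq\emptyset$, then $w$ is $w^-$ followed by one of the blocks $0,\ 10,\ 1210,\ 121210,\dots$, whose lengths are the elements of $R$. Consequently $w\mapsto w^-$ is a bijection
\begin{equation}\label{eq_bij}
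W_n\longrightarrow\{\emptyset\}\sqcup\bigsqcup_{m\in R,\ m\leq n}W_{n-m}.
\end{equation}
Put $p_\emptyset=-\infty$. For $w\in W_n$, let $p_w$ be the first zero of $d_n$ to the right of $p_{w^-}$, and set $J_w=(p_{w^-},p_w)$.

\begin{prop}\label{prop_code}
The map $w\mapsto p_w$ is a well-defined bijection from $W_n$ to $Z_n$. The set $\{x\in\R:d_n(x)<0\}$ is the disjoint union of the intervals $J_w$, $w\in W_n$.
\end{prop}

\begin{proof}
We argue by induction on $n$. By \eqref{eq_bij} and Corollary~\ref{cor_poles}, the map $w\mapsto p_{w^-}$ is a bijection from $W_n$ onto the set formed by $-\infty$ and the poles of $d_n$. Both assertions now follow from Lemma~\ref{lem_boole}(i).
\end{proof}

For an infinite admissible word $w$ containing the letter $0$, we define
\[
\varphi_h(w)=\sup\{p_u:\ u\text{ is a prefix of }w\text{ ending in }0\}\in\Sigma.
\]
We set $\varphi_h=0$ on the rest of $A^\N$. This is a Borel map.

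\subsection{Equidistribution of the sets $Z_n$}

Put $r_m=(M^m)_{00}$. The matrix $M$ is symmetric, and $(1,\delta-1,1-\delta^{-1})$ is a positive eigenvector for $\delta$. Also $\mathrm{Id}-M/2$ sends the vector $(6,4,2)$ to $(1,0,0)$. Therefore, for some $c>0$,
\begin{equation}\label{eq_r}
r_m=c\,\delta^m+O(\rho^m),\qquad \sum_{m\geq0}2^{-m}r_m=6.
\end{equation}
Let $v$ be the eigenvector for $\delta$ with $v_0=c/(12-6\delta)$. Let $\mu$ be the Markov measure with initial weights $v_i$ and with Parry's transition probabilities $M_{ij}v_j/(\delta v_i)$ (see \cite{Pa}). The cylinder of an admissible word $w_0\dots w_n$ then has mass $\delta^{-n}v_{w_n}$. Only two infinite admissible words avoid $0$, so almost every word is admissible and contains $0$.

\begin{thm}\label{thm_count}
For $x\in\R\setminus Z$, one has
\begin{equation}\label{eq_count}
N_n(x)=\sum_{k\leq n}r_{n-k}\,s_k(x),\qquad
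\mu\{\varphi_h>x\}=v_0\sum_{k\geq0}\delta^{-k}s_k(x).
\end{equation}
Consequently, with an absolute implied constant,
\begin{equation}\label{eq_equid}
N_n(x)=(12-6\delta)\,\delta^n\,\mu\{\varphi_h>x\}+O(\rho^n).
\end{equation}
\end{thm}

\begin{proof}
Take a finite or infinite admissible word containing $0$, and let $u$ run through its prefixes ending in $0$. The intervals $J_u$ lie end to end, starting from $-\infty$, and their finite endpoints are in $Z$. Hence $\sup_up_u>x$ if and only if $x\in J_u$ for one of these prefixes, which is then unique.

By Proposition~\ref{prop_code}, the number of $u\in W_k$ with $x\in J_u$ is $s_k(x)$. Each $u\in W_k$ is a prefix of exactly $r_{n-k}$ words of $W_n$ when $k\leq n$, and its cylinder has mass $v_0\delta^{-k}$. Summing over $k$ gives \eqref{eq_count}. By \eqref{eq_r}, the error in \eqref{eq_equid} is bounded by $\sum_{k\leq n}O(\rho^{n-k})+c\sum_{k>n}\delta^{n-k}=O(\rho^n)$.
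\end{proof}

\subsection{Dependence on the weight}\label{sec_h}

\begin{prop}\label{prop_lip}
For $w\in W_n$, the function $h\mapsto p_w(h)$ extends to a $2$-Lipschitz function on $\R$.
\end{prop}

\begin{proof}
Let $h_0\neq0$ be real and $p\in Z_k(h_0)$. Near $(p,h_0)$ in $\C^2$, the functions $d_0,\dots,d_{k-1}$ do not vanish and $d_k$ is holomorphic, with $\partial_xd_k(p,h_0)\geq1$. So $p$ continues to a holomorphic solution $p(h)$ of $d_k=0$, which lies in $Z_k(h)$ for real $h$. Lemma~\ref{lem_half} gives $\Im p(h)\leq2|\Im h|$. Taking $h=h_0\pm it$ with $t\to0^+$, we get $|p'(h_0)|\leq2$.

Since $\#Z_k(h)=\#W_k$ is constant, these continuations exhaust $Z_k(h)$ for real $h$ near $h_0$. They preserve the order of $Z_0\sqcup\dots\sqcup Z_n$, and this order determines the labels $w$. Thus $|p_w'|\leq2$ on $\R\setminus\{0\}$. Finally $p_w$ is even, because the $d_k$ depend on $h$ only through $h^2$, so its two limits at $0$ agree.
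\end{proof}

We can now define $\nu_{0,k}=\sum_{w\in W_k}[p_w(0)]$, and define $\varphi_0$ by the same supremum as before. A finite-valued supremum of $2$-Lipschitz functions is $2$-Lipschitz, so $|\varphi_h-\varphi_{h'}|\leq2|h-h'|$ on $A^\N$ for all real $h,h'$.

\section{Application to the density of states}\label{sec_dos}

\subsection{Proof of the Main Theorem}

For a finite measure $\nu$ on $\R$ and $\psi\in C_c^1(\R)$, Fubini's theorem gives
\begin{equation}\label{eq_parts}
\langle\nu,\psi\rangle=\int_\R\psi'(x)\,\nu((x,\infty))\,dx.
\end{equation}
For any real $h$, put $\tilde\omega_h=\frac1{12}\sum_k2^{-k}\nu_{h,k}$. This is a finite measure, since $\#W_k=O(\delta^k)$.

\smallskip
Assume first that $h\neq0$, and let $x\in\R\setminus Z$. By \eqref{eq_count} and \eqref{eq_r},
\[
\tilde\omega_h((x,\infty))=\frac1{12}\sum_{n\geq0}2^{-n}N_n(x)=\sum_{k\geq0}2^{-k-1}s_k(x).
\]
Applying Lemma~\ref{lem_boole}(ii) to each factor of \eqref{eq_factor}, we also get
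\[
\omega_{h,n}((x,\infty))=\sum_{k<n}2^{-k-1}s_k(x)+2^{-n}\one_{\{e_n(x)<0\}}.
\]
These two numbers differ by at most $2^{-n}$. As $Z$ is countable, \eqref{eq_parts} yields
\begin{equation}\label{eq_rate}
|\langle\omega_{h,n}-\tilde\omega_h,\psi\rangle|\leq2^{-n}\|\psi'\|_{L^1}.
\end{equation}
All these measures are carried by $[-2-2|h|,2+2|h|]$, so $\omega_h$ exists and equals $\tilde\omega_h$. This proves (i) and (iv). The support of $\omega_h$ is therefore $\Sigma$, and (ii) is Theorem~\ref{thm_cantor}. For (iii), we sum \eqref{eq_equid}:
\[
\frac1{12}\sum_{k\geq n}2^{-k}N_k(x)=\frac{\delta^n}{2^n}\,\mu\{\varphi_h>x\}+O\Big(\frac{\rho^n}{2^n}\Big).
\]
By \eqref{eq_parts}, this is \eqref{eq_main}.

\smallskip
We turn to $h=0$. The measures $\nu_{h,k}$, $\tilde\omega_h$ and $\varphi_{h*}\mu$ are weakly continuous in $h\in\R$, by Proposition~\ref{prop_lip} and dominated convergence. So is $\omega_{h,n}$, by continuity of eigenvalues. The constants in \eqref{eq_rate} and \eqref{eq_main} do not depend on $h$, so both estimates pass to the limit $h\to0$. This gives $\omega_0=\tilde\omega_0$, together with (i), (iii) and (iv).

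Let $\Sigma_0$ be the support of $\omega_0$, that is, the closure of the set of all $p_w(0)$. It lies in $[-2,2]$ by Lemma~\ref{lem_escape}. For $h\neq0$ we have $G(0,|h|)=(-2,2)\setminus Z$, so $\Leb([-2,2]\setminus\Sigma_h)\leq24|h|$. For small $h$, every point of $[-2,2]$ is thus within $24|h|$ of $\Sigma_h$, hence within $26|h|$ of $\Sigma_0$. Therefore $\Sigma_0=[-2,2]$.

\smallskip
Finally, fix any $h$. The positive measures $(2/\delta)^n\frac1{12}\sum_{k\geq n}2^{-k}\nu_{h,k}$ have bounded mass and lie on one compact interval. By \eqref{eq_main} they converge to $\varphi_{h*}\mu$ on $C^1_c$ functions, hence on all continuous functions. This is the last assertion of (iii). \qed

\subsection{Eigenvalues which are not atoms}

Although $\varphi_{h*}\mu$ cancels in the difference $\omega_{h,n}-\omega_h$, it does describe a part of $\omega_{h,n}$. The following complement may be compared with \cite[Theorems C.3 and C.5]{BDGL} and with the ``$0$-series'' of \cite{ADMRT}.

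\begin{prop}\label{prop_split}
Let $h\neq0$ and $\kappa=(12-6\delta)(\delta^{-1}+\delta^{-2})$. For $n\geq2$ and $\psi\in C_c^1(\R)$,
\[
\langle\omega_{h,n},\psi\rangle=\langle\omega_{h,n}|_Z,\psi\rangle+\kappa\,\frac{\delta^n}{2^n}\langle\varphi_{h*}\mu,\psi\rangle+O\Big(\frac{\rho^n}{2^n}\|\psi'\|_{L^1}\Big).
\]
\end{prop}

\begin{proof}
We have $e_n=d_n-2\alpha_{n-1}=d_{n-1}-4\alpha_n$. Let $p\in Z_k$. By Lemma~\ref{lem_local}, $e_n$ has a pole at $p$ if $n-k\in\{1,2\}$, and a finite non-zero value if $n-k\geq3$. If $n\leq k$, then $e_n(p)$ is finite. It is also non-zero, since $e_{j+1}=e_j(d_j+2\alpha_{j-1})/d_j$ and $e_k(p)=-2\alpha_{k-1}(p)\neq0$.

So the poles of $e_n$ form the set $Z_{n-1}\cup Z_{n-2}$, and by \eqref{eq_factor} its zeros are exactly the roots of $P_n$ outside $Z$, all simple. By Lemma~\ref{lem_boole}(ii), the number of these roots in $(x,\infty)$ is $N_{n-1}(x)+N_{n-2}(x)+O(1)$. We conclude by \eqref{eq_equid} and \eqref{eq_parts}.
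\end{proof}

\section{Appendix: The Schur complement}

We include the computation of \cite{GZ}, with the conventions of \cite[Appendix A]{BDGL}. The generators act by $a_0=b_0=1$ and
\[
a_{m+1}=\begin{pmatrix}b_m&0\\0&1\end{pmatrix},\qquad b_{m+1}=\begin{pmatrix}0&a_m\\1&0\end{pmatrix}.
\]
Put $U_m=a_m+a_m^{-1}$, $V_m=b_m+b_m^{-1}$ and $\Delta_m(g,\alpha,\beta)=\det(g-\alpha U_m-\beta V_m)$. Then
\[
g-\alpha U_{m+1}-\beta V_{m+1}=\begin{pmatrix}g-\alpha V_m&-\beta(1+a_m)\\-\beta(1+a_m^{-1})&g-2\alpha\end{pmatrix}.
\]
We eliminate the scalar block and use $(1+a_m)(1+a_m^{-1})=2+U_m$. This gives
\[
\Delta_{m+1}(g,\alpha,\beta)=(g-2\alpha)^{2^m}\,\Delta_m(g-2\alpha',\alpha',\alpha),\qquad\alpha'=\frac{\beta^2}{g-2\alpha}.
\]
Since $P_m(x,y)=\Delta_m(x,1,y)$ and $\Delta_m$ is homogeneous of degree $2^m$, we recover \eqref{eq_GZ}. The substitution above sends $(g_k,\alpha_k,\alpha_{k-1})$ to $(g_{k+1},\alpha_{k+1},\alpha_k)$. Applying it $n$ times to $\Delta_n(x,1,h)$, and using $\Delta_0(g,\alpha,\beta)=g-2\alpha-2\beta$, we obtain \eqref{eq_factor}.

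\end{document}
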